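\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\cX}{{\mathscr X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\E}{{\sf E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof that perfect codes minimize quadratic discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg developed Stolarsky's invariance principle for the Hamming space and used it to show that a binary perfect code has the least quadratic discrepancy among all codes of its size. The existing proofs invoke the classification of perfect codes and treat the resulting families one by one. We give a short argument that handles all perfect codes at once and uses only their definition. The discrepancy is a positive combination of the even moments of one matrix, and an induction shows that a perfect code minimizes each moment. No classification, linear program, or computer calculation is involved. The same induction settles the case of equality and gives a stability estimate.
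\end{abstract}
\maketitle

\section{Introduction}
Consider a finite metric space $\cX$ with distances in $\{0,1,\dots,n\}$, $n\ge1$, in which the size $V_t$ of the ball $B(x,t)=\{y: d(x,y)\le t\}$ is the same for every $x$. A \emph{code} is a nonempty subset $Z\subset\cX$. If $|Z|=N$, its \emph{quadratic discrepancy} is
\begin{equation}\label{eq:D}
 D^{L_2}(Z)=\sum_{t=0}^n D_t(Z)^2,\qquad
 D_t(Z)^2=\sum_{x\in\cX}\Big(\frac{|Z\cap B(x,t)|}{N}-\frac{V_t}{|\cX|}\Big)^2 .
\end{equation}
A code $P$ is \emph{perfect} with radius $r$, $0\le r\le n$, if the balls $B(z,r)$, $z\in P$, partition $\cX$. For such a code the single term $D_r(P)$ vanishes. Our subject is the fact that in the Hamming space $\cX_n=\{0,1\}^n$ this forces the whole sum to be as small as possible.

On the Euclidean sphere, Stolarsky \cite{Stolarsky} expressed the analog of \eqref{eq:D} through the sum of distances between the points; simpler proofs and generalizations appear in \cite{BD,BDM,Skriganov}. Barg \cite{Barg} carried this invariance principle over to finite spaces and made it explicit for $\cX_n$. His principal extremal result \cite[Thm.~5.4]{Barg} states that all binary perfect codes minimize discrepancy. Its proof starts from the Krawtchouk expansion of the discrepancy kernel and sets up a linear program. The repetition and Hamming codes meet explicit bounds for this program, and the Golay code is checked by computer. The classification of the parameters of perfect codes \cite{Tiet,ZL} then shows that no other nontrivial case occurs.

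Recently Zabokritskiy \cite{Zab} replaced the computer check by a quartic minorant, showed that the perfect codes are the only minimizers of their size, and extended the theorem to all alphabets. Grishin and Zabokritskiy \cite{GZ} bounded the excess discrepancy from below by a multiple of $D_r(Z)^2$. Both papers treat radius one, radius two, the repetition codes, and the binary Golay code separately, and both finish by appealing to the classification. The universal optimality of the Hamming and Golay codes \cite{AB,CZ} does not apply directly, since the binary discrepancy potential is not completely monotonic \cite{Barg}.

We prove the binary results by one argument, which does not need to know which perfect codes exist. If $P\subset\cX_n$ is perfect with radius $r$ and $|Z|=|P|$, we show that
\[
 D^{L_2}(Z)-D^{L_2}(P)\ge \kappa\, D_r(Z)^2
\]
with an explicit $\kappa=\kappa(n,r)>0$; this is Theorem~\ref{thm:main}. There are two steps. Let $B_1$ be the sum of the identity and the adjacency matrix of the cube, and let $f_Z$ be the difference of the uniform distributions on $Z$ and on $\cX_n$. Lemma~\ref{lem:series} says that
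\[
 D^{L_2}(Z)=\sum_{m\ge0}a_m\|B_1^mf_Z\|^2,\qquad a_m>0,
\]
and Lemma~\ref{lem:compare} says that a perfect code minimizes every term of this series.

The contribution lies in these two lemmas, since the conclusions themselves are known. Several ingredients are also known. The first integral in \eqref{eq:integral} is in \cite{Zab} and, as a constant term, in the appendix of the arXiv version of \cite{Barg}. Relation \eqref{eq:rec} is the classical three-term recurrence of the Lloyd polynomials, for which see \cite{Delsarte}, written for matrices. The plan of expanding a potential with positive coefficients and bounding it modulo the square of an orthogonal polynomial comes from Cohn and Kumar \cite{CK}; see \cite{CZ} for a discrete version. Those papers construct the bound by interpolation and then prove that it is positive definite. Here one induction does both jobs, and the zeros of the polynomial never appear.

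To keep the account complete, we also include brief derivations of Barg's invariance identities (Sec.~\ref{sec:inv}) and of his asymptotic bounds on the minimum discrepancy (Corollary~\ref{cor:bounds}). The proof of Theorem~\ref{thm:main} does not depend on them. From Sec.~\ref{sec:inv} it takes only the elementary relations \eqref{eq:form} and \eqref{eq:avg}.

\section{Discrepancy as a quadratic form and Stolarsky's invariance}\label{sec:inv}
For real functions on $\cX$ write $(f,g)=\sum_x f(x)g(x)$ and $\|f\|^2=(f,f)$. Let $B_t$ be the symmetric matrix with $B_t(x,y)=1$ if $d(x,y)\le t$ and $B_t(x,y)=0$ otherwise. In particular, $B_0=I$ and $B_{-1}=0$. To a code $Z$ of size $N$ we attach the function
\[
 f_Z=\frac1N\one_Z-\frac1{|\cX|},
\]
whose values sum to zero. Definition \eqref{eq:D} now reads
\begin{equation}\label{eq:form}
 D_t(Z)^2=\|B_tf_Z\|^2,\qquad D^{L_2}(Z)=(f_Z,Mf_Z),\quad\text{where } M=\sum_{t=0}^nB_t^2 .
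\end{equation}
For a matrix $H$ put $\langle H\rangle_Z=N^{-2}\sum_{x,y\in Z}H(x,y)$. If all row and column sums of $H$ equal $\sigma$, then
\begin{equation}\label{eq:avg}
 (f_Z,Hf_Z)=\langle H\rangle_Z-\frac{2\sigma}{|\cX|}+\frac{\sigma}{|\cX|}=\langle H\rangle_Z-\langle H\rangle_{\cX}.
\end{equation}
This applies to $H=B_iB_j$, which has entries $|B(x,i)\cap B(y,j)|$ and $\sigma=V_iV_j$, and therefore also to $M$.

The invariance principle \cite[Thms.~2.1 and 3.3]{Barg} is the case $H=M$. The use of symmetric differences in the proof below follows \cite{Skriganov}, and the random-walk description of $\lambda$ is also found in \cite{Zab}.

\begin{theorem}[{\sc Invariance principle} \cite{Barg}]\label{thm:inv}
Let $\lambda(x,y)=\frac12\sum_{u\in\cX}|d(x,u)-d(y,u)|$. Every code $Z\subset\cX$ satisfies
\[
 D^{L_2}(Z)=\langle\lambda\rangle_{\cX}-\langle\lambda\rangle_Z .
\]
If $\cX=\cX_n$ and $d(x,y)=w\ge1$, then
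\[
 \lambda(x,y)=2^{n-w}w\binom{w-1}{\lceil w/2\rceil-1},\qquad
 \Lambda_n:=\langle\lambda\rangle_{\cX_n}=\frac n{2^{n+1}}\binom{2n}{n}.
\]
\end{theorem}
\begin{proof}
A point $u$ lies in exactly one of $B(x,t)$ and $B(y,t)$ for $|d(x,u)-d(y,u)|$ values of $t$. Hence $\lambda(x,y)=\frac12\sum_t|B(x,t)\bigtriangleup B(y,t)|=\sum_tV_t-M(x,y)$, and the first claim follows from \eqref{eq:form} and \eqref{eq:avg}.

Let $S_w$ be a sum of $w$ independent uniform signs. Since $(w-2j)\binom wj=w\binom{w-1}{j}-w\binom{w-1}{j-1}$, telescoping gives the classical formula
\[
 \tfrac12\E|S_w|=2^{-w}\sum_{0\le j<w/2}(w-2j)\binom wj=2^{-w}w\binom{w-1}{\lceil w/2\rceil-1}.
\]
In $\cX_n$ the difference $d(x,u)-d(y,u)$ is distributed as $S_w$ when $u$ is uniform and $x,y$ are fixed at distance $w$. It is distributed as $\frac12S_{2n}$ when $u$ is fixed and $x,y$ are uniform and independent. Thus $\lambda(x,y)=2^{n-1}\E|S_w|$ and $\Lambda_n=2^{n-2}\E|S_{2n}|$, which are the stated values.
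\end{proof}

\section{A power series view of discrepancy}\label{sec:series}
In this section and the next, $\cX=\cX_n$ and $|v|$ is the Hamming weight of $v$. The characters $\chi_v(x)=(-1)^{v\cdot x}$, $v\in\cX_n$, form an orthogonal basis of the functions on $\cX_n$. If $|v|=k$, then summing one coordinate at a time gives
\begin{equation}\label{eq:gf}
 \sum_{y\in\cX_n}\chi_v(y)z^{|y|}=(1+z)^{n-k}(1-z)^k .
\end{equation}
Since $\chi_v(x+y)=\chi_v(x)\chi_v(y)$, we have $B_t\chi_v=c_k(t)\chi_v$, where $c_k(t)=\sum_{|y|\le t}\chi_v(y)$ is the sum of the coefficients of $1,z,\dots,z^t$ in \eqref{eq:gf}. In particular, the matrices $B_t$ commute, and $c_k(1)=n+1-2k$.

\begin{lemma}\label{lem:series}
Every code $Z\subset\cX_n$ satisfies
\begin{equation}\label{eq:series}
 D^{L_2}(Z)=\sum_{m=0}^\infty a_m\,(f_Z,B_1^{2m}f_Z),\qquad
 a_m:=\frac1{\pi\,(2m)!}\int_0^\pi(2\sin\theta)^{n-1}\Big(\ln\cot\frac\theta2\Big)^{2m}d\theta ,
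\end{equation}
and $0<a_m<\infty$ for all $m$.
\end{lemma}
\begin{proof}
The last assertion holds because the integrand is positive almost everywhere and has at worst logarithmic singularities.

Let $|v|=k\ge1$, and let $\xi=n+1-2k$ be the eigenvalue of $B_1$ on $\chi_v$. Taking partial sums of coefficients amounts to dividing by $1-z$, so $\sum_{t=0}^n c_k(t)z^t=(1+z)^{n-k}(1-z)^{k-1}$. By Parseval's identity on the unit circle, the eigenvalue of $M$ on $\chi_v$ is
\begin{equation}\label{eq:integral}
\begin{split}
 \sum_{t=0}^nc_k(t)^2&=\frac1\pi\int_0^\pi\Big(2\cos\frac\theta2\Big)^{2n-2k}\Big(2\sin\frac\theta2\Big)^{2k-2}d\theta\\
 &=\frac1\pi\int_0^\pi(2\sin\theta)^{n-1}\Big(\cot\frac\theta2\Big)^{\xi}d\theta .
\end{split}
\end{equation}
The substitution $\theta\mapsto\pi-\theta$ replaces $\xi$ by $-\xi$ in the last integral. We may therefore put $\cosh(\xi\ln\cot\frac\theta2)$ in place of $(\cot\frac\theta2)^\xi$. The Taylor series of $\cosh$ has nonnegative terms, so it can be integrated term by term, and the eigenvalue equals $\sum_ma_m\xi^{2m}$.

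Thus $M\chi_v=\sum_ma_mB_1^{2m}\chi_v$ for every $v\ne0$. The function $f_Z$ has sum zero, so it is a linear combination of these characters, and \eqref{eq:series} follows from \eqref{eq:form}.
\end{proof}

\emph{Remark.} The first integral in \eqref{eq:integral} is a beta integral, equal to $\binom{2n-2k}{n-k}\binom{2k-2}{k-1}/\binom{n-1}{k-1}$, as noted in \cite{GZ}. These are the coefficients in the transform-domain formula for discrepancy \cite[Thm.~4.4]{Barg}. We shall not need their values.

\smallskip
The first term of \eqref{eq:series} is enough for the lower bound in \cite[Thm.~5.5]{Barg}. The upper bound comes from random choice, as it does there.

\begin{corollary}\label{cor:bounds}
For $1\le N\le 2^n$,
\[
 a_0\Big(\frac1N-\frac1{2^n}\Big)\le\min_{|Z|=N}D^{L_2}(Z)\le\frac{\Lambda_n}N,
\]
where $a_0\sim2^n/\sqrt{2\pi n}$ and $\Lambda_n\sim2^{n-1}\sqrt{n/\pi}$ as $n\to\infty$.
\end{corollary}
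\begin{proof}
All terms of \eqref{eq:series} are nonnegative, and $\|f_Z\|^2=1/N-2^{-n}$. Next, $\lambda$ vanishes on the diagonal, so its mean over pairs of distinct points is at least $\Lambda_n$. The mean of $\langle\lambda\rangle_Z$ over all $N$-subsets is then at least $(1-1/N)\Lambda_n$, and Theorem~\ref{thm:inv} gives the upper bound. Both asymptotic relations are forms of Wallis's formula.
\end{proof}

\section{Perfect codes as discrepancy minimizers}\label{sec:perfect}
We need one identity between the matrices $B_t$:
\begin{equation}\label{eq:rec}
 B_1B_t=(t+1)B_{t+1}+(n-t)B_{t-1},\qquad 0\le t<n .
\end{equation}
To check it, let $d(x,y)=w$. The ball $B(x,1)$ consists of $x$, of $w$ points at distance $w-1$ from $y$, and of $n-w$ points at distance $w+1$ from $y$. So $|B(x,1)\cap B(y,t)|$ equals $n+1$ if $w<t$, equals $t+1$ if $w\in\{t,t+1\}$, and is zero otherwise. These are also the entries on the right of \eqref{eq:rec}.

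Fix a perfect code $P\subset\cX_n$ with radius $r$ and any code $Z\subset\cX_n$ of the same size $N=2^n/V_r$. We compare them through the linear functional
\[
 \Delta(H)=(f_Z,Hf_Z)-(f_P,Hf_P).
\]
By Lemma~\ref{lem:series}, our goal is $\Delta(B_1^{2m})\ge0$. This becomes easy to prove by induction once two more factors are allowed.

\begin{lemma}\label{lem:compare}
If $0\le i,j\le r$, $m\ge0$, and $i+j+m$ is even, then $\Delta(B_iB_jB_1^m)\ge0$.
\end{lemma}
\begin{proof}
We use induction on $m$.

(a) Let $m=0$. By \eqref{eq:avg}, $\Delta(B_iB_j)=\langle B_iB_j\rangle_Z-\langle B_iB_j\rangle_P$. The diagonal entries of $B_iB_j$ all equal $V_{\min(i,j)}$, so they contribute equally to the two averages. The other entries $|B(x,i)\cap B(y,j)|$ are nonnegative, and they vanish for distinct $x,y\in P$ because $i,j\le r$. Hence $\Delta(B_iB_j)\ge0$.

(b) Let $i=j=r$, so that $m$ is even. Every ball of radius $r$ contains exactly one point of $P$, which means that $B_rf_P=0$. Therefore
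\begin{equation}\label{eq:square}
 \Delta(B_r^2B_1^m)=\|B_1^{m/2}B_rf_Z\|^2\ge0 .
\end{equation}

(c) In the remaining case $m\ge1$ and, by symmetry, we may assume that $i<r$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:step}
 \Delta(B_iB_jB_1^m)=(i+1)\,\Delta(B_{i+1}B_jB_1^{m-1})+(n-i)\,\Delta(B_{i-1}B_jB_1^{m-1}).
\end{equation}
The parity condition is preserved, so both terms are nonnegative by the induction hypothesis (the second is zero if $i=0$).
\end{proof}

\begin{theorem}[{\sc Perfect codes minimize discrepancy}]\label{thm:main}
Let $P\subset\{0,1\}^n$ be a perfect code with radius $r$, and let $Z\subset\{0,1\}^n$ be any code with $|Z|=|P|$. Then $D^{L_2}(Z)\ge D^{L_2}(P)$, with equality if and only if $Z$ is perfect. Moreover,
\begin{equation}\label{eq:stab}
 D^{L_2}(Z)-D^{L_2}(P)\ge (r!)^2a_r\,D_r(Z)^2 .
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:series},
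\[
 D^{L_2}(Z)-D^{L_2}(P)=\sum_{m\ge0}a_m\,\Delta(B_1^{2m}),
\]
and every term is nonnegative by Lemma~\ref{lem:compare} with $i=j=0$. This proves that $P$ is a minimizer.

For \eqref{eq:stab}, keep only the term $m=r$. Apply \eqref{eq:step} to raise first $i$ and then $j$ from $0$ to $r$, each time discarding the nonnegative second summand. This gives $\Delta(B_1^{2r})\ge(r!)^2\Delta(B_r^2)$, and $\Delta(B_r^2)=D_r(Z)^2$ by \eqref{eq:square}.

If the two discrepancies are equal, then $D_r(Z)=0$. Every ball of radius $r$ then contains $NV_r/2^n=1$ point of $Z$, so $Z$ is perfect. Conversely, if $Z$ is perfect, then it is a minimizer too, and equality holds.
\end{proof}

\emph{Remark.} By \eqref{eq:avg}, the inequality $\Delta(B_1^{2m})\ge0$ has a direct combinatorial meaning. Count the walks of $2m$ steps that begin and end in a code, where a step changes at most one coordinate. Among all codes of its size, a perfect code has the fewest such walks.

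\section{Extensions and remaining questions}
\subsection{Larger alphabets} The same two steps give the theorem of \cite{Zab} for alphabets of size $q\ge4$. The proof in \cite{Zab} uses, besides the classification, nonexistence theorems for perfect codes over alphabets whose size is not a prime power. Neither is needed here.

\begin{proposition}
Let $q\ge4$, let $P$ be a perfect code in the Hamming space $\mathbb Z_q^n$, and let $Z\subset\mathbb Z_q^n$ satisfy $|Z|=|P|$. Then $D^{L_2}(Z)\ge D^{L_2}(P)$, with equality if and only if $Z$ is perfect.
\end{proposition}
\begin{proof}
For a character of $\mathbb Z_q^n$ of weight $k$, the right side of \eqref{eq:gf} becomes $(1+(q-1)z)^{n-k}(1-z)^k$. The matrix $T=B_1+(n-1)I$ has eigenvalue $q(n-k)$ on this character, so $T$ is positive semidefinite. For $k\ge1$, Parseval's identity gives the eigenvalue of $M$ as
\[
 \frac1\pi\int_0^\pi|1-z|^{2n-2}\rho^{\,q(n-k)}\,d\theta,\qquad z=e^{\mathrm i\theta},\quad \rho=\Big|\frac{1+(q-1)z}{1-z}\Big|^{2/q}.
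\]
For $0<\theta<\pi$ we have $|1+(q-1)z|\ge q-2\ge2>|1-z|$, so $\ln\rho>0$. Expanding $\exp(q(n-k)\ln\rho)$, we obtain $D^{L_2}(Z)=\sum_{m\ge0}b_m(f_Z,T^mf_Z)$ with finite $b_m>0$ that depend only on $m,n,q$. The count that proved \eqref{eq:rec} now includes $(q-2)w$ neighbors of $x$ at distance $w$ from $y$, and yields
\[
 TB_t=(t+1)B_{t+1}+\big(n-1+(q-2)t\big)B_t+(q-1)(n-t)B_{t-1},\qquad 0\le t<n .
\]
Let $r$ be the radius of $P$. The induction of Lemma~\ref{lem:compare} shows that $\Delta(B_iB_jT^m)\ge0$ for all $0\le i,j\le r$ and $m\ge0$, with no parity condition. Indeed, step (a) is unchanged, step (b) reads $(B_rf_Z,T^mB_rf_Z)\ge0$, and step (c) uses the last display, whose coefficients are nonnegative. Its first coefficient is again $t+1$, so $D^{L_2}(Z)-D^{L_2}(P)\ge (r!)^2b_{2r}D_r(Z)^2$, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Questions} For $q=3$ the statement is also true \cite{Zab}, but our argument does not reach it: $\ln\rho$ changes sign, and the symmetry $\theta\mapsto\pi-\theta$ of the binary case is missing. It would be interesting to have a proof for this alphabet that avoids the classification. One may also ask for an analog of Lemma~\ref{lem:compare} for the minimizers that are not perfect, such as the two-error-correcting BCH codes found by computer in \cite{Barg}.

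\begin{thebibliography}{99}
\bibitem{AB} A. Ashikhmin and A. Barg, \emph{Binomial moments of the distance distribution: bounds and applications}, IEEE Trans. Inform. Theory \textbf{45} (1999), 438--452.

\bibitem{Barg} A. Barg, \emph{Stolarsky's invariance principle for finite metric spaces}, Mathematika \textbf{67} (2021), 158--186; corrected version with an appendix, arXiv:2005.12995.

\bibitem{BDM} D. Bilyk, F. Dai, and R. Matzke, \emph{The Stolarsky principle and energy optimization on the sphere}, Constr. Approx. \textbf{48} (2018), 31--60.

\bibitem{BD} J. S. Brauchart and J. Dick, \emph{A simple proof of Stolarsky's invariance principle}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2085--2096.

\bibitem{CK} H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CZ} H. Cohn and Y. Zhao, \emph{Energy-minimizing error-correcting codes}, IEEE Trans. Inform. Theory \textbf{60} (2014), 7442--7450.

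\bibitem{Delsarte} P. Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{GZ} V. Grishin and A. L. Zabokritskiy (Yohananov), \emph{Quantitative tiling stability from quadratic discrepancy in Hamming spaces}, arXiv:2608.25716 (2026).

\bibitem{Skriganov} M. M. Skriganov, \emph{Point distributions in two-point homogeneous spaces}, Mathematika \textbf{65} (2019), 557--587.

\bibitem{Stolarsky} K. B. Stolarsky, \emph{Sums of distances between points on a sphere. II}, Proc. Amer. Math. Soc. \textbf{41} (1973), 575--582.

\bibitem{Tiet} A. Tiet\"av\"ainen, \emph{On the nonexistence of perfect codes over finite fields}, SIAM J. Appl. Math. \textbf{24} (1973), 88--96.

\bibitem{Zab} A. L. Zabokritskiy (Yohananov), \emph{Perfect codes as exact minimizers of quadratic discrepancy in $q$-ary Hamming spaces}, arXiv:2608.01134 (2026).

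\bibitem{ZL} V. A. Zinoviev and V. K. Leontiev, \emph{The nonexistence of perfect codes over Galois fields}, Problems Control Inform. Theory \textbf{2} (1973), 123--132.
\end{thebibliography}
\end{document}
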